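\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\co}{\mathcal{O}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\js}{JS}
\DeclareMathOperator{\jck}{JCK}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Simple Jordan pseudo-superalgebras}
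\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simple finite Jordan pseudo-superalgebras over an arbitrary cocommutative Hopf algebra are determined up to isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Pseudoalgebras arise when the ring $\FF[\d]$ in the definition of a conformal algebra is replaced by a cocommutative Hopf algebra $H$ \cite{BDK}. Such a Hopf algebra is a smash product $U(\fd)\sharp\FF\Gamma$, where $\fd$ is a Lie algebra and $\Gamma$ is a group. This paper is about simple finite Jordan pseudoalgebras, which we always allow to have an odd part.

If the odd part is zero, only current algebras occur. This is due to Zelmanov \cite{Zel} for $H=\FF[\d]$ and to Kolesnikov \cite{Kol} for $H=U(\fd)$, $\dim\fd<\infty$; the latter paper also treats the corresponding smash products. In the super case the answer was known for $H=\FF[\d]$. Kac and Retakh \cite{KR} proved that it consists of the current superalgebras, a series $J_n$, and two exceptions $\js_1$ and $\jck_4$ (see \cite{BL} for the dual statement). They also studied annihilation algebras over $U(\fd)$, $\dim\fd<\infty$, but left the classification of the pseudoalgebras open.

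We solve this problem with no restriction on $\fd$ or $\Gamma$, and we find all isomorphisms between the members of the list (Theorem~\ref{main}). Every simple finite Jordan $H$-pseudoalgebra is induced from a finite-dimensional subalgebra $\fa\subset\fd$ and a finite subgroup $G\subset\Gamma$. The object being induced is a finite-dimensional simple Jordan superalgebra, $\js_1$, $\jck_4$, or a member of a family $J_n(\fa,r,s)$ attached to a contact or conformally symplectic structure on $\fa$. The group $G$ acts on it through an explicit linear group. The classification of \cite{KR} is the case $\dim\fd=1$, $\Gamma=1$, and is not used in the proof.

As in \cite{KR}, the main external input is the Cantarini--Kac list of simple linearly compact Jordan superalgebras \cite{CK}. Since $H$ need not be Noetherian, we cannot reach this list by the growth arguments of \cite{BDK,KR}. We work with the dual coalgebra (used in \cite{BL} for $H=\FF[\d]$), show that it has a simple subcoalgebra, and study the stabilizer of the latter. The induction step adapts an argument of Guillemin and Blattner \cite{Gu,Bl}. For Kantor doubles we use the Poissonization of Lichnerowicz \cite{Li} and an equivariant form of the splitting of odd variables known in supersymplectic geometry \cite{Ro}.

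Section~\ref{sec1} contains the facts on Jordan superalgebras that we need. The pseudoalgebras of our list are constructed, and shown to be simple, in Section~\ref{sec2}. Section~\ref{sec3} proves that there are no others.

All vector spaces are over an algebraically closed field $\FF$ of characteristic $0$.

\section{Preliminaries: Linearly compact Jordan superalgebras}\label{sec1}

\subsection{Conventions} Subalgebras, ideals and subcoalgebras are $\ZZ/2\ZZ$-graded, homomorphisms are even, and $|a|$ is the parity of $a$. Maps between linearly compact spaces are continuous. A linearly compact superalgebra is {\em simple} if its product is nonzero and it has no nonzero proper closed ideals. We write $\wedge(n)$ for the Grassmann algebra on $n$ generators and put $\wedge(m,n)=\wedge(n)[[x_1,\dots,x_m]]$.

In a Jordan superalgebra, $L_a$ is the operator of multiplication by $a$. Linear combinations of the supercommutators $[L_a,L_b]$ are derivations, called {\em inner}. The triple product
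\[
\tau(x,y,z)=(x\circ y)\circ z+x\circ(y\circ z)-(-1)^{|x||y|}y\circ(x\circ z)
\]
satisfies
\begin{gather}
\tau(x,y,z)+(-1)^{|x||y|}\tau(y,x,z)=2(x\circ y)\circ z,\label{triple1}\\
L_a\tau(x,y,z)=\tau(L_ax,y,z)-(-1)^{|a||x|}\tau(x,L_ay,z)+(-1)^{|a|(|x|+|y|)}\tau(x,y,L_az).\label{triple2}
\end{gather}
The first identity is immediate. The second is the standard five-term identity for the triple product, written in the unital hull with one argument equal to $1$.

\subsection{Doubles} The Kantor double $P\oplus P\theta$ of a Poisson superalgebra $P$, with $\theta$ odd and
\[
a\circ b=ab,\quad a\circ b\theta=ab\theta,\quad a\theta\circ b=(-1)^{|b|}ab\theta,\quad a\theta\circ b\theta=(-1)^{|b|}\{a,b\},
\]
is a Jordan superalgebra \cite{KM}.

Let $A=\wedge(m,n)$, $m\geq1$, with maximal ideal $\fm$. Let $P=A[\sigma,\sigma^{-1}]$, where $\sigma$ is even, and grade $P$ by $P_j=A\sigma^j$. Consider a continuous Poisson bracket on $P$ with $\{P_i,P_j\}\subset P_{i+j-2}$. We call $P$ {\em transitive} if the values at the origin of the derivations $\{f,\cdot\}$ of $A$, $f\in P_2$, span the tangent space $(\fm/\fm^2)^*$. We put
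\[
J(P)=P_0\oplus P_1\theta .
\]
This is a linearly compact subalgebra of the Kantor double. The ideal of $P$ generated by its odd elements is denoted by $N$.

\begin{example}\label{ex.jmn} Denote the even variables of $A$ by $p_i,q_i$ and, if $m$ is odd, $t$, and the odd ones by $\xi_i$. The generalized Poisson superalgebra $P(m,n)$ of \cite{CK} is $A$ with the Lie bracket
\[
[a,b]=\sum_i\Bigl(\frac{\d a}{\d p_i}\frac{\d b}{\d q_i}-\frac{\d a}{\d q_i}\frac{\d b}{\d p_i}\Bigr)+(-1)^{|a|}\sum_i\frac{\d a}{\d\xi_i}\frac{\d b}{\d\xi_i}+(2-E)a\,\frac{\d b}{\d t}-\frac{\d a}{\d t}\,(2-E)b .
\]
Here $E$ is the Euler operator in $p_i,q_i,\xi_i$, and the last two terms are absent for even $m$. Let $D=[1,\cdot]$ and
\[
\{a\sigma^i,b\sigma^j\}=\Bigl([a,b]+\tfrac{i-2}{2}\,aD(b)-\tfrac{j-2}{2}\,D(a)b\Bigr)\sigma^{i+j-2}.
\]
This bracket obeys the Leibniz rule. Its Jacobiator is a derivation in each argument and vanishes on $P_2$, hence everywhere. Taking $f=\sigma^2$, $p_i\sigma^2$, $q_i\sigma^2$, $\xi_i\sigma^2$ shows that $P$ is transitive. The case $i=j=1$ of the formula shows that $J(P)$ is the superalgebra called $JP(m,n)$ in \cite{CK} and $J(m,n)$ in \cite{KR}. We use the latter name.
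\end{example}

\begin{lemma}\label{charsub} Let $P$ be transitive.

(a) Every proper subalgebra of $J(P)$ stable under inner derivations lies in $A$. Consequently $J(P)$ is simple, and every isomorphism $J(P)\to J(P')$, with $P'$ transitive, maps $P_0$ onto $P_0'$.

(b) Every even derivation of $J(m,n)$ preserves $A$.
\end{lemma}

\begin{proof} For $a,a'\in A$ and $b,c\in P_1$, the definition of the double gives $[L_a,L_{a'}]=0$ and
\begin{align}
[L_a,L_{c\theta}](a'+b\theta)&=\pm\{c,a\}b,\label{inner1}\\
(-1)^{|c|}[L_{\sigma\theta},L_{c\theta}](a'+b\theta)&=\{\sigma c,a'\}+\{\sigma c,b\}\theta.\label{inner2}
\end{align}
Also $[L_{b\theta},L_{c\theta}]A\subset A$. Thus all inner derivations preserve $A$ and act on $J(P)/A=P_1$. By transitivity and (\ref{inner2}), an element of $\fm^kP_1\setminus\fm^{k+1}P_1$, $k\geq1$, is taken out of $\fm^kP_1$ by some inner derivation. Therefore
\begin{equation}\label{notinm}
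\text{no nonzero subspace of $\fm P_1$ is stable under inner derivations.}
\end{equation}

(a) Let $B\not\subset A$ be a stable subalgebra. By (\ref{notinm}) it contains an element $a'+b\theta$ with $b$ even and invertible in $P$. By (\ref{inner1}) it contains $\{c,A\}b$ for every even $c\in P_1$. Since $m\geq1$ and $\{\sigma c,\cdot\}=\sigma\{c,\cdot\}+c\{\sigma,\cdot\}$, we can choose $c$ so that the even derivation $\{c,\cdot\}b$ of $A$ is nonzero at the origin. Such a derivation is surjective. So $B$ contains $A$ and $b\theta$, and $B=J(P)$.

This characterizes $A$ intrinsically, which gives the claim on isomorphisms. A proper ideal $I$ lies in $A$, and then $I\circ\sigma\theta\subset A$ forces $I=0$.

(b) Let $\d$ be an even derivation and $\beta:A\to P_1$ its restriction to $A$ followed by the projection. Then $\beta$ is an odd derivation of $A$ with values in $P_1$. The commutator of $\d$ with an inner derivation is inner and so preserves $A$. Hence $\beta$ commutes with inner derivations, and in particular with $\{f,\cdot\}$ for $f\in P_2$.

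By (\ref{notinm}) it suffices to prove $\beta(A)\subset\fm P_1$. The images of $\fm^2$ and of the even elements lie there, so only $\beta(\xi_i)$ is in question. If $m$ is even, take $f=p_1\xi_i\sigma^2\in\fm^2P_2$. Then $\xi_i=\{f,q_1\}$ and $\beta(\xi_i)=\{f,\beta(q_1)\}\in\fm P_1$. If $m$ is odd, the operator $\{t\sigma^2,\cdot\}$ equals $2t\frac{\d}{\d t}+E$ on $A$ and sends $\sigma$ to $-\sigma$. It fixes $\xi_i$, hence $\beta(\xi_i)$, but it acts on $P_1/\fm P_1$ by $-1$. Again $\beta(\xi_i)\in\fm P_1$.
\end{proof}

For an odd $h\in A$ put
\begin{equation}\label{psi}
\psi_h(a+b\sigma\theta)=a+b\circ(\sigma\theta+h),\qquad a,b\in A.
\end{equation}
Since $bh\circ ch=0$ and $b\sigma\theta\circ ch+bh\circ c\sigma\theta=0$, the map $\psi_h$ is an automorphism of $J(P)$ and $\psi_h-\id$ is a derivation. Here $\sigma$ may be any even generator of the $A$-module $P_1$.

\begin{lemma}\label{extend} Let $P,P'$ be transitive. The maps induced on $P_0$ and on $P_1=J(P)/P_0$ by an isomorphism $J(P)\to J(P')$ extend uniquely to a graded Poisson isomorphism $P\to P'$. In the same way, an even derivation of $J(P)$ preserving $P_0$ induces a derivation of the graded Poisson superalgebra $P$.
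\end{lemma}

\begin{proof} The induced maps respect the product of $P_0$ and its action on $P_1$. So they extend uniquely to the associative algebra $P$. They do not change if we compose the isomorphism with some $\psi_h$, or subtract $\psi_h-\id$ from the derivation. We may therefore assume that the image of $\sigma\theta$ has no component of degree $0$. Then both summands of the double are respected, and hence so is the bracket on $P_1\times P_1$. As $P_1$ and $\sigma^{-1}$ generate $P$, the Leibniz rule finishes the proof.
\end{proof}

\subsection{Two exceptional superalgebras} Let $\co=\FF[[t]]$, let $D$ be a nonzero multiple of $\frac{d}{dt}$, and let $f,g\in\co$. The superalgebra $\js$ has even part $\co e$ and odd part $\co T$, with
\begin{equation}\label{js}
fe\circ ge=fge,\qquad fe\circ gT=\tfrac12fgT,\qquad fT\circ gT=(D(f)g-fD(g))e .
\end{equation}

Let $W=\FF^3$ with its standard bilinear form and vector product, and let $\overline W$ be an odd copy of $W$. The superalgebra $\jck$ has even part $\co\oplus(\co\otimes W)$ and odd part $\co\eta\oplus(\co\otimes\overline W)$. Multiplication by $\co$ is the module action, and for $v,w\in W$
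\begin{equation}\label{jck}
\begin{aligned}
fv\circ gw&=fg(v,w), & f\eta\circ g\eta&=D(f)g-fD(g),\\
f\eta\circ gw&=fD(g)\overline w, & f\overline v\circ g\eta&=fgv,\\
f\overline v\circ gw&=\sqrt{-1}\,fg\,\overline{v\times w},\qquad & f\overline v\circ g\overline w&=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{frame} Let $v_1,v_2,v_3$ be an orthonormal $\co$-basis of $\co\otimes W$ with $v_1\times v_2=v_3$. The odd elements of $\jck$ annihilated by all $v_i$ form a free $\co$-module of rank one. Any generator $\tilde\eta$ of it can be completed to an $\co$-basis of the odd part so that (\ref{jck}) holds with $W,\eta,D$ replaced by $\sum\FF v_i$, $\tilde\eta$, $u^2D$, for some $u\in\co^\times$.
\end{lemma}

\begin{proof} Extend the bar $\co$-linearly, and let $D$ act on $\co\otimes W$ coefficientwise. By orthonormality, $D(v_i)=\Omega\times v_i$ for some $\Omega\in\co\otimes W$. For $w\in\co\otimes W$ we get
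\[
(f\eta+\overline w)\circ v_i=\overline{(f\Omega+\sqrt{-1}\,w)\times v_i}.
\]
So the generators in question are $\tilde\eta=u(\eta+\sqrt{-1}\,\overline\Omega)$, $u\in\co^\times$. We have $f\tilde\eta\circ gv_i=ufD(g)\overline{v_i}$ and $f\tilde\eta\circ g\tilde\eta=u^2(D(f)g-fD(g))$. The required basis is $\tilde\eta,u^{-1}\overline{v_1},u^{-1}\overline{v_2},u^{-1}\overline{v_3}$.
\end{proof}

\begin{theorem}[Cantarini--Kac \cite{CK}]\label{ck} An infinite-dimensional simple linearly compact Jordan superalgebra is isomorphic to $\js$, $\jck$, or $J(m,n)$ with $m\geq1$, $n\geq0$.
\end{theorem}

\section{Preliminaries: Pseudoalgebras and their duals}\label{sec2}

\subsection{Definitions} Let $H$ be a cocommutative Hopf algebra (purely even), with coproduct $\Delta(h)=h_{(1)}\otimes h_{(2)}$. Then $H=U(\fd)\sharp\FF\Gamma$, where $\fd$ consists of the primitive and $\Gamma$ of the group-like elements \cite{Sw}.

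An {\em $H$-pseudoalgebra} is a $\ZZ/2\ZZ$-graded left $H$-module $R$ with an even $(H\otimes H)$-linear map $*:R\otimes R\to(H\otimes H)\otimes_HR$. It is {\em finite} if it is finitely generated over $H$. It is {\em simple} if $R*R\neq0$ and it has no nonzero proper ideals. Each multilinear identity of degree $k$ has a pseudoalgebra version, which is an equality in $H^{\otimes k}\otimes_HR$. We call $R$ {\em Jordan} if it satisfies the versions of supercommutativity and of the linearized Jordan identity. See \cite{BDK,KR}.

For a left $H$-module $Y$, both maps
\begin{equation}\label{fourier}
h\otimes y\mapsto(h\otimes1)\otimes_Hy,\qquad h\otimes y\mapsto(1\otimes h)\otimes_Hy
\end{equation}
are bijections $H\otimes Y\to(H\otimes H)\otimes_HY$ \cite[Section 2]{BDK}.

\subsection{Dual coalgebras} A {\em coalgebra} is a superspace $M$ with an even map $\delta:M\to M\otimes M$. Its dual $M^*$ is a linearly compact superalgebra; we insert no signs when pairing tensor products. Subcoalgebras of $M$ correspond to closed ideals of $M^*$. We call $M$ {\em Jordan}, or {\em simple}, if $M^*$ is. The coproduct of a simple coalgebra is injective, because its kernel is a subcoalgebra. An {\em $H$-coalgebra} is a coalgebra with a right $H$-action such that $\delta(\mu h)=\delta(\mu)\Delta(h)$.

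For a finite pseudoalgebra $R$, let $R^\vee=\Hom_H(R,H)$, with $(\mu h)(a)=\mu(a)h$. Since $R$ is finitely generated, $\Hom_H(R,H\otimes Y)=R^\vee\otimes Y$ for every vector space $Y$. Applying this twice gives $\Hom_{H\otimes H}(R\otimes R,H\otimes H)=R^\vee\otimes R^\vee$. Hence the formula
\[
\delta(\mu)(a,b)=(\id\otimes_H\mu)(a*b)
\]
makes $R^\vee$ an $H$-coalgebra. If $R$ is projective, the same formula recovers the pseudoalgebra $R=\Hom_H(R^\vee,H)$ from $R^\vee$.

\begin{lemma}\label{dual} Let $R$ be a finite pseudoalgebra.

(a) Every multilinear identity of $R$ holds in $(R^\vee)^*$. The converse is true if $R$ is projective.

(b) The annihilator of an ideal of $R$ is an $H$-stable subcoalgebra of $R^\vee$, and the annihilator of an $H$-stable subcoalgebra is an ideal.

(c) If a subalgebra $R_1\subset R$ has zero annihilator in $R^\vee$, then $R*R\subset(H\otimes H)\otimes_HR_1$.
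\end{lemma}

\begin{proof} An iterated coproduct of $\mu$, evaluated at $a_1,\dots,a_k$, is the image under $\id\otimes_H\mu$ of the corresponding iterated product. If $R$ is projective, these maps separate the points of $H^{\otimes k}\otimes_HR$. This gives (a).

The annihilator of an ideal $I$ is $(R/I)^\vee$. For $B\subset R^\vee$, the common kernel of the maps $\id\otimes_H\mu$, $\mu\in B$, is $(H\otimes H)\otimes_HB^\perp$ by (\ref{fourier}). This gives (b).

In (c), the module $Y=R/R_1$ has no nonzero maps to free modules. By (\ref{fourier}), $(H\otimes H)\otimes_HY$ is free over either factor $H$. For $b\in R_1$, the map sending $a$ to the image of $a*b$ in $(H\otimes H)\otimes_HY$ factors through $Y$, so it is zero. Now fix any $a\in R$ and repeat the argument in the variable $b$.
\end{proof}

Let $\fa$ be a Lie algebra of dimension $m<\infty$, $U=U(\fa)$, and $X=U^*\simeq\FF[[x_1,\dots,x_m]]$. We use the commuting actions
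\[
\langle hx,f\rangle=\langle x,fh\rangle,\qquad\langle xh,f\rangle=\langle x,hf\rangle,
\]
which differ from those of \cite{BDK,KR} by the antipode. Invariants $Y^\fa$ always refer to the left action. We have $X^\fa=\FF$. As $\d$ runs over a basis of $\fa$, the maps $x\mapsto x\d$ form an invariant $X$-basis of $\Der X$. So the invariant vector fields and bivector fields are given by the right action of $\fa$ and of $\bigwedge^2\fa$.

For a free $U$-pseudoalgebra $R'=U\otimes V$ of finite rank, $(R'^\vee)^*$ is the {\em annihilation algebra} $X\otimes V$. It carries the left action of $\fa$ on $X$, and
\[
(x\otimes v)(y\otimes w)=\sum_i(xf_i)(yk_i)\otimes u_i\quad\text{if}\quad v*w=\sum_i(f_i\otimes k_i)\otimes_Uu_i .
\]

\subsection{Primitive pseudoalgebras} We list four kinds of Jordan $U(\fa)$-pseudoalgebras $R'=U\otimes V$ and call them {\em primitive}. Each comes with a group $\sym R'$ acting on $\fa$ and on $V$. The tables show that the resulting actions on $U\otimes V$ and $X\otimes V$ preserve the products. In the tables $v$ stands for $(1\otimes1)\otimes_Uv$, and the omitted products follow by commutativity.

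\begin{example}\label{ex.0} Let $\fa=0$ and let $V=\fj$ be a simple finite-dimensional Jordan superalgebra. We put $\sym\fj=\aut\fj$.
\end{example}

\begin{example}\label{ex.1} Let $\fa\neq0$, $r=\sum_kr_k\otimes r_k'\in\bigwedge^2\fa$ and $s\in\fa$. We call $(r,s)$ a {\em transitive pair} if
\begin{itemize}
\item[(i)] $\ell*\ell=(r+s\otimes1-1\otimes s)\otimes_U\ell$ makes the free module $U\ell$ a Lie pseudoalgebra;
\item[(ii)] $\fa$ is spanned by $s$ and the image of $r:\fa^*\to\fa$.
\end{itemize}
These are the data of the Lie pseudoalgebras of types $H$ and $K$ in \cite[Section 8]{BDK}. In even dimension they amount to a closed $1$-form $\chi$ and a nondegenerate $2$-form $\omega$ on $\fa$ with $d\omega+\chi\wedge\omega=0$. In odd dimension they amount to a contact form on $\fa$. We will use only (i) and (ii).

Define a bracket on $X[\sigma^{\pm1}]$ by
\begin{equation}\label{rs}
\{x\sigma^i,y\sigma^j\}=\Bigl(\sum_k(xr_k)(yr_k')+\tfrac j2(xs)y-\tfrac i2x(ys)\Bigr)\sigma^{i+j-2}.
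\end{equation}
Its component $X\sigma^2$ is the annihilation algebra of $U\ell$. So, as in Example~\ref{ex.jmn}, the bracket is Poisson if and only if (i) holds. Give $\wedge(n)$ generators $\zeta_i$ of degree $1$ and the Poisson bracket with $\{\zeta_i,\zeta_j\}=\delta_{ij}$. Form the tensor product of Poisson superalgebras
\[
P(\fa,r,s,n)=X[\sigma^{\pm1}]\otimes\wedge(n).
\]
Its component of degree $0$ is a copy of $\wedge(m,n)$ with odd variables $\zeta_i/\sigma$. The elements $\zeta_i\sigma$ produce all odd tangent vectors. The even elements of degree $2$ produce the span of $s$ and the image of $r$. So $P(\fa,r,s,n)$ is transitive if and only if (ii) holds.

Let $V=\wedge(n)^+\oplus\wedge(n)^-$, with the parity of the second copy reversed. For $a,b\in\wedge(n)$ of degrees $p,q$ put
\begin{align*}
a^+*b^\pm&=(ab)^\pm,\\
a^-*b^-&=(-1)^q\Bigl(\bigl(r+\tfrac{1-q}2\,s\otimes1-\tfrac{1-p}2\,1\otimes s\bigr)\otimes_U(ab)^++\{a,b\}^+\Bigr).
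\end{align*}
For a transitive pair and $n\geq0$, we denote this pseudoalgebra by $J_n(\fa,r,s)$. Its annihilation algebra is identified with $J(P(\fa,r,s,n))$ by $x\otimes a^+\mapsto xa\sigma^{-p}$ and $x\otimes a^-\mapsto xa\sigma^{1-p}\theta$.

The group $\sym J_n(\fa,r,s)$ consists of the triples $(\varphi,\lambda,o)\in\aut\fa\times\FF^\times\times O_n$ with $\varphi(r)=\lambda^2r$ and $\varphi(s)=\lambda^2s$. It acts on $V$ by $a^+\mapsto\lambda^{-p}(oa)^+$ and $a^-\mapsto\lambda^{1-p}(oa)^-$.
\end{example}

\begin{example}\label{ex.2} Let $\fa=\FF s$ be one-dimensional. The pseudoalgebra $\js_1$ has $V=\FF e\oplus\FF T$ and
\[
e*e=e,\qquad e*T=\tfrac12T,\qquad T*T=(s\otimes1-1\otimes s)\otimes_Ue .
\]
Its annihilation algebra is $\js$. The group $\sym\js_1=\FF^\times$ acts by $s\mapsto\lambda^2s$, $e\mapsto e$, $T\mapsto\lambda T$.
\end{example}

\begin{example}\label{ex.3} Again let $\fa=\FF s$. The pseudoalgebra $\jck_4$ has $V=\FF e\oplus W\oplus\FF\eta\oplus\overline W$, with $e*u=u$ for $u\in V$ and
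\begin{align*}
v*w&=(v,w)e, & \eta*w&=(1\otimes s)\otimes_U\overline w, & \overline v*w&=\sqrt{-1}\,\overline{v\times w},\\
\overline v*\eta&=v, & \eta*\eta&=(s\otimes1-1\otimes s)\otimes_Ue, & \overline v*\overline w&=0 .
\end{align*}
Its annihilation algebra is $\jck$. An element $(\lambda,o)$ of $\sym\jck_4=\FF^\times\times SO_3$ fixes $e$ and acts by $s\mapsto\lambda^2s$, $w\mapsto ow$, $\eta\mapsto\lambda\eta$, $\overline w\mapsto\lambda^{-1}\overline{ow}$.
\end{example}

In the last two examples a different choice of $s$ is absorbed by rescaling the odd generators. In all four, the coalgebra $R'^\vee$ is Jordan and simple, by Lemma~\ref{charsub}(a) and the simplicity of $\js$ and $\jck$ \cite{CK}.

\subsection{Induced pseudoalgebras} A {\em datum} for $H$ consists of
\begin{itemize}
\item a finite-dimensional subalgebra $\fa\subset\fd$ and a primitive $U(\fa)$-pseudoalgebra $R'=U\otimes V$;
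\item a finite subgroup $G\subset\Gamma$ normalizing $\fa$;
\item a homomorphism $\rho:G\to\sym R'$ that induces the conjugation action of $G$ on $\fa$.
\end{itemize}
The group $\Gamma$ acts on data by conjugation.

Given a datum, let $R=H\otimes_{\FF G}V$. For $v,w\in V$, denote by $v*'w$ the image in $(H\otimes H)\otimes_HR$ of their product in $R'$, and put
\begin{equation}\label{induced}
v*w=\sum_{g\in G}(g^{-1}\otimes1)(gv*'w).
\end{equation}
Since $gv*'gw=(g\otimes g)(v*'w)$, we have $gv*w=(g\otimes1)(v*w)$ and $v*gw=(1\otimes g)(v*w)$. So (\ref{induced}) extends to a pseudoproduct on the finite projective module $R$. We denote the result by $\cur^H(R',G,\rho)$. For $G=1$ it is the usual current pseudoalgebra $\cur^H_UR'=H\otimes_UR'$.

For any subalgebra $\fa\subset\fd$ and any subgroup $G\subset\Gamma$ normalizing it, put $H'=U(\fa)\sharp\FF G$. Choose an ordered basis of a complement to $\fa$ in $\fd$, and let $\d^{(\alpha)}=\d^\alpha/\alpha!$ be the ordered divided monomials in it. The elements $\d^{(\alpha)}\gamma$, with $\gamma$ running over representatives of $G\backslash\Gamma$, form a basis of $H$ as a left $H'$-module. In any $H$-coalgebra,
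\begin{equation}\label{leibniz}
\delta(c\,\d^{(\alpha)}\gamma)=\sum_{\beta+\beta'=\alpha}\delta(c)\,(\d^{(\beta)}\gamma\otimes\d^{(\beta')}\gamma).
\end{equation}

\begin{proposition}\label{models} Let $R=\cur^H(R',G,\rho)$ and $C=R'^\vee$.

(a) $R^\vee\simeq C\otimes_{H'}H$ as $H$-coalgebras.

(b) Every nonzero subcoalgebra of $R^\vee$ contains $C\gamma$ for some $\gamma\in\Gamma$.

(c) No proper subalgebra of $R$ has zero annihilator in $R^\vee$.

(d) $R$ is a simple finite Jordan pseudoalgebra.
\end{proposition}

\begin{proof} (a) The group $G$ acts on $C$ by $(\mu g)(v)=g^{-1}\mu(gv)g$; this is dual to its action on $X\otimes V$. For $\mu\in C$ define $\tilde\mu\in R^\vee$ by $\tilde\mu(v)=\sum_gg^{-1}\mu(gv)$. The map $\mu\mapsto\tilde\mu$ is $H'$-linear. It induces the usual isomorphism of $C\otimes_{H'}H=V^*\otimes_{\FF G}H$ with $\Hom_{\FF G}(V,H)=R^\vee$. It respects coproducts, because (\ref{induced}) gives
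\[
\delta(\tilde\mu)(v,w)=\sum_{g,k\in G}\bigl((kg)^{-1}\otimes k^{-1}\bigr)\,\delta(\mu)(kgv,kw).
\]

(b) Let $b=\sum c_{\alpha\gamma}\d^{(\alpha)}\gamma$ be a nonzero element of the subcoalgebra. Choose $c_{\alpha\gamma}\neq0$ with $|\alpha|$ maximal. By (\ref{leibniz}), the component of $\delta(b)$ in $C\d^{(\alpha)}\gamma\otimes R^\vee$ is $\delta(c_{\alpha\gamma})(\d^{(\alpha)}\gamma\otimes\gamma)\neq0$. So the subcoalgebra meets the simple coalgebra $C\gamma$, and therefore contains it.

(c) Let $R_1$ have zero annihilator. By Lemma~\ref{dual}(c), $R*R\subset H\otimes R_1$ under the first identification in (\ref{fourier}). The term of (\ref{induced}) indexed by $g$ lies in $g^{-1}U\otimes R$, so each term separately lies in $H\otimes R_1$. Hence $R_1$ contains every $u\in V$ such that $v*'w=(1\otimes1)\otimes_Hu$ for some $v,w\in V$. By the tables, such elements span $V$.

(d) Each defining identity of Jordan superalgebras says that a certain $H$-linear map $R^\vee\to(R^\vee)^{\otimes k}$ vanishes. It vanishes on $C$, which generates $R^\vee$. So $R$ is Jordan by Lemma~\ref{dual}(a). The annihilator of a nonzero ideal is a proper $H$-stable subcoalgebra. It is zero by (b), and the ideal is $R$ by (c).
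\end{proof}

\section{Classification of simple Jordan pseudoalgebras}\label{sec3}

\subsection{Simple subcoalgebras} Let $M$ be a Jordan coalgebra. For homogeneous $x\in M^*$, let $T_x=(x\otimes\id)\delta$ be the operator on $M$ whose transpose is $L_x$. By commutativity, the subcoalgebras of $M$ are exactly the graded subspaces stable under all $T_x$.

\begin{proposition}\label{exist} A nonzero Jordan coalgebra $M$ with injective coproduct has a simple subcoalgebra.
\end{proposition}

\begin{proof} Fix a homogeneous $c\neq0$. Let $M_p$ be the span of all $T_{x_1}\cdots T_{x_j}c$ with $0\leq j\leq p$. By induction each $M_p$ is finite-dimensional. Their union is a subcoalgebra, and we may assume that it is $M$. Put $F_q=\sum_{i+j+k\leq q}M_i\otimes M_j\otimes M_k$.

Let $\delta_3:M\to M^{\otimes3}$ be dual to the triple product. It is injective by (\ref{triple1}). By (\ref{triple2}),
\[
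\delta_3T_x=(T_x\otimes1\otimes1\pm1\otimes T_x\otimes1\pm1\otimes1\otimes T_x)\,\delta_3,
\]
with signs depending on parities. Choose $l$ with $\delta_3(c)\in F_l$. Then $\delta_3(M_p)\subset F_{p+l}$ for all $p$.

Let $B\neq0$ be a subcoalgebra, and let $p$ be minimal with $B\cap M_p\neq0$. A basis of $M$ adapted both to $B$ and to the filtration shows that $B^{\otimes3}\cap F_q=0$ for $q<3p$. But $0\neq\delta_3(B\cap M_p)\subset B^{\otimes3}\cap F_{p+l}$, so $2p\leq l$.

Thus every nonzero subcoalgebra meets the finite-dimensional space $M_l$. Hence every chain of nonzero subcoalgebras has nonzero intersection, and Zorn's lemma gives a minimal one.
\end{proof}

\begin{proposition}\label{blattner} Let $C$ be a simple subcoalgebra of a Jordan $H$-coalgebra $M$. Put
\[
\fa=\{\d\in\fd\mid C\d\subset C\},\qquad G=\{\gamma\in\Gamma\mid C\gamma=C\},\qquad H'=U(\fa)\sharp\FF G .
\]
Then the natural map $C\otimes_{H'}H\to M$ is injective.
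\end{proposition}

\begin{proof} In this proof a module is a graded space on which the $T_x$ act. Thus $C$ is a simple module.

Let $\phi$ be an even endomorphism of this module. Then $\delta\phi=(\id\otimes\phi)\delta=(\phi\otimes\id)\delta$. If $\delta(c)\in Y\otimes Y$ with $\dim Y<\infty$, it follows that $\delta(\phi^kc)\in(Y\otimes C)\cap(C\otimes Y)=Y\otimes Y$ for all $k$. As $\delta$ is injective on $C$, the map $\phi$ has an eigenvector and so is a scalar. Consequently, for an even vector space $Z$, every nonzero submodule of $C\otimes Z$ contains $C\otimes z$ for some $z\neq0$.

Let $Z_k$ be the span of the $\d^{(\alpha)}$ with $|\alpha|=k$, and let $B_k=\sum_{j\leq k}CZ_j$. By (\ref{leibniz}), the surjection $\pi_k:C\otimes Z_k\to B_k/B_{k-1}$ is a map of modules. Suppose that $k\geq1$ is minimal with $\pi_k$ not injective. Then $Cz\subset B_{k-1}$ for some nonzero $z=\sum z_\alpha\d^{(\alpha)}\in Z_k$. By the definition of $\fa$, we have $k\geq2$. For $0\neq c\in C$, the element $\delta(cz)$ lies in $\sum_{i+j=k-1}B_i\otimes B_j$, so its image in $(M/B_0)\otimes(M/B_{k-2})$ is zero. By (\ref{leibniz}) this image is
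\[
\sum_{|\beta|=1,\ |\beta'|=k-1}z_{\beta+\beta'}\,\delta(c)(\d^{(\beta)}\otimes\d^{(\beta')}),
\]
which is nonzero because $\pi_1$ and $\pi_{k-1}$ are injective. This contradiction shows that $C\otimes_{U(\fa)}U(\fd)$ embeds in $M$.

It also follows that, for each $\gamma$, the operator $T_x$ vanishes on a given simple subquotient of $CU(\fd)\gamma$ exactly when $x\in(C\gamma)^\perp$. Distinct cosets $G\gamma$ give distinct subspaces $C\gamma$, hence modules $CU(\fd)\gamma$ with no common simple subquotient. So the sum of these modules is direct.
\end{proof}

From now on $R$ is a simple finite Jordan $H$-pseudoalgebra with generators $a_1,\dots,a_d$, and $M=R^\vee$. Evaluation at the generators embeds $M$ in the right module $H^d$. By (\ref{fourier}) and finite generation we can write
\begin{equation}\label{nu}
a*a_j=\sum_l(\nu_{jl}(a)\otimes1)\otimes_Hb_l,\qquad a\in R,
\end{equation}
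with $\nu_{jl}\in M$ and finitely many linearly independent $b_l\in R$. In particular $M\neq0$.

If $\mu$ is homogeneous and $\delta(\mu)=0$, then $R*R\subset(H\otimes H)\otimes_H\ker\mu$. So $\ker\mu$ is a nonzero ideal and $\mu=0$. By Proposition~\ref{exist} we may fix a simple subcoalgebra $C\subset M$. Let $\fa,G,H'$ be as in Proposition~\ref{blattner}.

\begin{proposition}\label{fingen} The subcoalgebra $CH$ has zero annihilator in $R$, and $C$ is finitely generated over $H'$.
\end{proposition}

\begin{proof} Put $B=CH$. Its annihilator is a proper ideal, hence zero.

The map $\Phi(\nu\otimes h)=\nu h_{(1)}\otimes h_{(2)}$ restricts to a bijection of $Y\otimes H$ for every $H$-submodule $Y\subset M$; its inverse is given by the antipode. By (\ref{nu}), evaluating the second factor of $\delta(\mu)$ at $a_j$ gives
\begin{equation}\label{phi}
\Phi\Bigl(\sum_l\nu_{jl}\otimes\mu(b_l)\Bigr).
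\end{equation}
So $\sum_l\nu_{jl}\otimes\mu(b_l)\in B\otimes H$ for all $\mu\in B$. If $x\in M^*$ vanishes on $B$, then $\sum_lx(\nu_{jl})b_l$ is annihilated by $B$, whence $x(\nu_{jl})=0$. Thus the $\nu_{jl}$ generate an $H$-submodule $B'\subset B$.

On the other hand, (\ref{phi}) shows that $\delta(M)\subset B'\otimes M$. By commutativity $B'$ contains the span of all $T_xC$. This span is a nonzero subcoalgebra of $C$, so it equals $C$. Therefore $B=B'$ is finitely generated. Since $B=C\otimes_{H'}H$ and $H$ is free over $H'$, the claim follows.
\end{proof}

\subsection{The stabilizer} The superalgebra $\mj=C^*$ is simple, linearly compact and Jordan. The Lie algebra $\fa$ acts on it by even derivations, and $G$ acts by automorphisms.

If $\dim\mj=\infty$, Theorem~\ref{ck} applies. In each of its cases we obtain an algebra $\co\simeq\FF[[x_1,\dots,x_m]]$ and a quotient $\mathcal E$ of $\mj$ that is a free $\co$-module of rank one, with compatible actions of $H'$:
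\begin{itemize}
\item For $\js$, both $\co$ and $\mathcal E$ are the even part.
\item For $\jck$, the even part has center $\co$, and its associators span $\co\otimes W$. So both summands are $H'$-stable, and we take $\mathcal E=\co$.
\item For $J(m,n)=J(P)$, Lemmas~\ref{charsub} and~\ref{extend} give an action of $H'$ on the Poisson superalgebra $P$. We take for $\co$ and $\mathcal E$ the components of degrees $0$ and $1$ of $P/N$.
\end{itemize}
Let $\fm_\co$ be the maximal ideal of $\co$.

\begin{proposition}\label{stab} The group $G$ is finite. If $\dim\mj<\infty$, then $\fa=0$. Otherwise $\dim\fa=m$, and the map
\[
\iota:\co\to X=U(\fa)^*,\qquad\langle\iota(f),h\rangle=(hf)(0),
\]
is an $H'$-equivariant isomorphism of algebras.
\end{proposition}

\begin{proof} Let $Y\neq0$ be a finite-dimensional subspace of $M\subset H^d$. No nonzero $\d\in\fd$ preserves $Y$: it would have an eigenvector, whereas $H^d$ is free over the domain $U(\fd)$. The stabilizer of $Y$ in $\Gamma$ is finite, since it acts freely on the finite support of $Y$ in $H^d=\bigoplus_\gamma U(\fd)^d\gamma$. If $\dim\mj<\infty$, we take $Y=C$ and are done.

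Otherwise take the line $Y=(\mathcal E/\fm_\co\mathcal E)^*\subset C$. It is preserved by $G$ and by every $\d\in\fa$ whose vector field on $\co$ vanishes at the origin. So $G$ is finite and $\fa$ embeds in $(\fm_\co/\fm_\co^2)^*$. The equivariant homomorphism $\iota$ is thus surjective on cotangent spaces, hence surjective.

Its kernel $I$ is a proper $\fa$-stable ideal. If $I\neq0$, the closed subspaces $I^k\mathcal E$ decrease strictly. The continuous duals of $\mathcal E/I^k\mathcal E$ then form a strictly increasing chain of $U(\fa)$-submodules of $C$. This is impossible, because $U(\fa)$ is Noetherian, and $C$ is finitely generated over it by Proposition~\ref{fingen} and the finiteness of $G$.
\end{proof}

We identify $\co$ with $X$.

\begin{lemma}\label{invariants} (a) If $Y$ is a free $X$-module of finite rank with a compatible action of $\fa$, then $Y=X\otimes Y^\fa$.

(b) Let $Y_1\to Y_2$ be a parity-preserving surjection of $H'$-modules whose kernel has a finite filtration with quotients as in (a). Then $Y_1^\fa\to Y_2^\fa$ has a parity-preserving $G$-equivariant section.
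\end{lemma}

\begin{proof} (a) Send $y\in Y$ to the map $h\mapsto hy\bmod\fm_\co Y$. This is an $X$-linear, $\fa$-equivariant map from $Y$ to $\Hom(U(\fa),Y/\fm_\co Y)=X\otimes(Y/\fm_\co Y)$. It is bijective modulo $\fm_\co$, hence bijective.

(b) The $U(\fa)$-module $X$ is injective. By (a) so is the kernel, and therefore $Y_1^\fa\to Y_2^\fa$ is onto. Average a parity-preserving section over $G$.
\end{proof}

\subsection{Normal forms}

\begin{proposition}\label{normal} The pair $(\fa,G)$ can be completed to a datum $(\fa,R',G,\rho)$ such that $\mj$ is $H'$-equivariantly isomorphic to the annihilation algebra of $R'$. Equivalently, $C\simeq R'^\vee$ as $H'$-coalgebras.
\end{proposition}

\begin{proof} For $\dim\mj<\infty$ this follows from Proposition~\ref{stab}.

Let $\mj=\js$. By Lemma~\ref{invariants}(a) the odd part has an invariant generator $uT$, unique up to a scalar. Replacing $T$ by $uT$ and $D$ by $u^2D$ preserves (\ref{js}). Now $fT\circ T=D(f)e$ shows that $D$ is invariant, so $D(f)=fs$ for a nonzero $s\in\fa$. An element of $G$ multiplies $T$ by a scalar $\lambda$, and by the same relation it multiplies $s$ by $\lambda^2$. This is Example~\ref{ex.2}.

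Let $\mj=\jck$. By Lemma~\ref{invariants}(a), $\co\otimes W$ is freely generated by its invariants, on which the form takes constant values. So it has an invariant orthonormal basis $v_i$. After a change of sign, $v_1\times v_2=v_3$. The rank one module of Lemma~\ref{frame} is $H'$-stable and has an invariant generator. By that lemma we may assume that $W$ and $\eta$ in (\ref{jck}) are $\fa$-invariant.

As before, $D(f)=fs$, and $g\in G$ acts by $\eta\mapsto\lambda\eta$, $s\mapsto\lambda^2s$ and by an orthogonal map $o$ on $W$. The relation $\eta\circ fw=(fs)\overline w$ shows that $\overline w$ is $\fa$-invariant and that $g\overline w=\lambda^{-1}\overline{ow}$. The relation involving $v\times w$ gives $\det o=1$. This is Example~\ref{ex.3}.

Finally let $\mj=J(m,n)=J(P)$. The homogeneous components of $N^k/N^{k+1}$ are modules as in Lemma~\ref{invariants}(a). We proceed in four steps.

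{\em Step 1: passing to $P$.} Apply Lemma~\ref{invariants}(b) to $\mj\to\mathcal E$. After multiplying $\sigma$ by an even unit of $A$, we obtain an $\fa$-invariant odd element $\sigma\theta+h$ spanning a $G$-stable line. The automorphism $\psi_h$ of (\ref{psi}) intertwines the action of $H'$ on $J(P)$ that comes from $P$ with the given one. So it suffices to identify $P$ equivariantly with some $P(\fa,r,s,n)$. Note that $\sigma$ is now $\fa$-invariant and that $G$ acts on it by a character $\lambda$.

{\em Step 2: invariant odd variables.} Apply Lemma~\ref{invariants}(b) to the component of degree $1$ of $N\to N/N^2$. We get a $G$-stable $n$-dimensional space $Z\subset P_1^\fa$ of odd elements that generates the ideal $N$. Thus the associated graded algebra for the powers of $N$ is $X[\sigma^{\pm1}]\otimes\bigwedge Z$.

For $\zeta,\zeta'\in Z$, the class of $\{\zeta,\zeta'\}$ modulo $N$ lies in $X^\fa=\FF$. This defines a $G$-invariant symmetric form on $Z$. If $\zeta$ is in its kernel, then $\{f,\zeta/\sigma\}\in N$ for all $f\in P_2$. For even $f$ this holds by parity, and for odd $f$ it holds because $f\in PZ$. Transitivity then gives $\zeta/\sigma\in\fm^2$, so $\zeta=0$. Hence $Z$ has an orthonormal basis $\zeta_1,\dots,\zeta_n$.

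{\em Step 3: making their brackets constant.} We have $\{\zeta_i,\zeta_j\}=\delta_{ij}+\epsilon_{ij}$, with even $\epsilon_{ij}\in N^k$ for some even $k\geq2$. Put $D_i=\{\zeta_i,\cdot\}$. This derivation maps $N^j$ to $N^{j-1}$ and induces $\d/\d\zeta_i$ on the associated graded algebra. The Jacobi identity reads
\[
D_i\epsilon_{jl}+D_j\epsilon_{li}+D_l\epsilon_{ij}=0 .
\]
Let $u_i=\sum_l\epsilon_{il}\zeta_l\in N^{k+1}$. Modulo $N^{k+1}$ we have $\{u_i,u_j\}\equiv0$ and
\begin{align*}
\{\zeta_i,u_j\}+\{u_i,\zeta_j\}&\equiv2\epsilon_{ij}+\sum_l(D_i\epsilon_{jl}+D_j\epsilon_{il})\zeta_l\\
&=2\epsilon_{ij}+\sum_l\zeta_lD_l\epsilon_{ij}\equiv(k+2)\epsilon_{ij}.
\end{align*}
So replacing $\zeta_i$ by $\zeta_i-u_i/(k+2)$ moves the errors into $N^{k+1}$, and hence, by parity, into $N^{k+2}$. The new elements are $\fa$-invariant and have degree $1$. The linear map $\zeta_i\mapsto u_i$ does not depend on the orthonormal basis, so it commutes with $G$. Since $N$ is nilpotent, after finitely many such replacements $\{\zeta_i,\zeta_j\}=\delta_{ij}$, and $G$ acts on the $\zeta_i$ by a homomorphism $o:G\to O_n$.

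{\em Step 4: splitting.} The $D_i$ now anticommute and $D_i\zeta_j=\delta_{ij}$. Therefore $P=Q\otimes\wedge(n)$ as a Poisson superalgebra, where $Q=\bigcap\ker D_i$ and $\wedge(n)$ is generated by the $\zeta_i$. The subalgebra $Q$ is graded, closed in each degree, and $H'$-stable. It projects isomorphically onto $P/N=X[\sigma^{\pm1}]$.

Under this identification the bracket of $Q$ is determined by the bivector field $\sigma^2\{x,y\}$ and the vector field $\{x,\sigma^2\}$, $x,y\in X$. Both are invariant, so the bracket is (\ref{rs}) for some $r\in\bigwedge^2\fa$ and $s\in\fa$. Since $P$ is Poisson and transitive, $(r,s)$ is a transitive pair. An element $g\in G$ preserves the bracket, multiplies $\sigma$ by $\lambda(g)$, and satisfies $g(x\d)=(gx)(g\d g^{-1})$. Hence it multiplies $r$ and $s$ by $\lambda(g)^2$. This is Example~\ref{ex.1}.
\end{proof}

\subsection{The classification} For a datum, we write $\lambda$ and $o$ for the corresponding components of $\rho$, when they are present.

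\begin{theorem}\label{main} Let $H=U(\fd)\sharp\FF\Gamma$ be any cocommutative Hopf algebra. Up to isomorphism, the simple finite Jordan $H$-pseudoalgebras are exactly the pseudoalgebras $\cur^H(R',G,\rho)$ attached to data $(\fa,R',G,\rho)$. Here $R'$ is one of the following:
\begin{enumerate}
\item a simple finite-dimensional Jordan superalgebra $\fj$, with $\fa=0$;
\item $J_n(\fa,r,s)$, with $n\geq0$ and $(r,s)$ a transitive pair on $\fa\neq0$;
\item $\js_1$, with $\dim\fa=1$;
\item $\jck_4$, with $\dim\fa=1$.
\end{enumerate}
Two data give isomorphic pseudoalgebras if and only if, after one of them is conjugated by an element of $\Gamma$, they have the same $\fa$ and $G$, fall under the same case, and satisfy the condition for that case:
\begin{enumerate}
\item the superalgebras $\fj$ are $G$-equivariantly isomorphic;
\item $n$ and $\lambda$ coincide, the pairs $(r,s)$ are proportional, and the homomorphisms $o$ are conjugate in $O_n$;
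\item the characters $\lambda$ coincide;
\item the characters $\lambda$ coincide and the homomorphisms $o$ are conjugate in $SO_3$.
\end{enumerate}
\end{theorem}

\begin{proof} The listed pseudoalgebras are simple, finite and Jordan by Proposition~\ref{models}(d).

Let $R$ be simple, finite and Jordan, and let $\tilde R$ be attached to the datum of Proposition~\ref{normal}. Propositions~\ref{models}(a) and~\ref{blattner} identify $\tilde R^\vee$ with the $H$-subcoalgebra $CH$ of $R^\vee$. Evaluation gives a map
\[
R\to\Hom_H(CH,H)=\tilde R .
\]
It is a homomorphism of pseudoalgebras, because the coproducts agree. It is injective by Proposition~\ref{fingen}. A nonzero element of $CH\subset R^\vee$ does not vanish on $R$, so the image has zero annihilator in $\tilde R^\vee$. By Proposition~\ref{models}(c), $R\simeq\tilde R$.

We turn to isomorphisms. By Proposition~\ref{models}(a),(b), the simple subcoalgebras of $\tilde R^\vee$ are the $C\gamma$, and the stabilizers of $C$ in $\fd$ and $\Gamma$ are $\fa$ and $G$. Also $\tilde R$ is recovered from any $C\gamma$ together with the action of its stabilizers. So two data give isomorphic pseudoalgebras if and only if, after conjugation, they have the same $H'$ and their annihilation algebras $X\otimes V$ are $H'$-equivariantly isomorphic. The listed conditions yield such an isomorphism by a linear change of generators; in case (2), rescaling $\sigma$ multiplies $(r,s)$ by any prescribed nonzero scalar.

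Conversely, suppose that an equivariant isomorphism is given. Case (1) is singled out by $\fa=0$, and among the others case (3) is singled out by the absence of a unit. Comparing invariants shows that $\jck_4$ could only match $J_2(\fa,r,s)$. The even part of the annihilation algebra of the latter has the square-zero ideal $X\otimes(\zeta_1\zeta_2)^+$. The even part of $\jck$ has no such ideal, as it becomes simple over the fraction field of $X$. So the two data fall under the same case.

In case (1) there is nothing to prove. In case (3), $\lambda$ is the character of $G$ on the odd $\fa$-invariants. In case (4), $W$ is the space of $\fa$-invariants in the span of the associators of the even part, and $\FF\eta$ is the space of odd $\fa$-invariants annihilated by $W$. This determines $\lambda$, and it determines $o$ up to conjugacy in $O_3=\{\pm1\}\times SO_3$.

In case (2), Lemma~\ref{extend} gives an equivariant isomorphism of the graded Poisson superalgebras $P$. The even part of $N$ is a Poisson ideal of the even part of $P$, and the quotient is $X[\sigma^{\pm1}]$ with the bracket (\ref{rs}). The induced automorphism of $X$ commutes with $\fa$, so it preserves all values $(hx)(0)=\langle x,h\rangle$ and is the identity. The invariant element $\sigma$ goes to a scalar multiple of $\sigma$. Hence the characters $\lambda$ coincide and the pairs $(r,s)$ are proportional. Finally, $n$ and the class of $o$ are read off from the $\fa$-invariants of degree $1$ in $N/N^2$, with the form induced by the bracket.
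\end{proof}

\begin{corollary} Let $\fd$ be any Lie algebra. The simple finite Jordan $U(\fd)$-pseudoalgebras are the current pseudoalgebras $U(\fd)\otimes_{U(\fa)}R'$, where $\fa\subset\fd$ is a finite-dimensional subalgebra and $R'$ is $\fj$, $J_n(\fa,r,s)$, $\js_1$ or $\jck_4$. The only isomorphisms between different members of this list come from isomorphisms of the superalgebras $\fj$ and from rescaling $(r,s)$.
\end{corollary}

Since the pseudoalgebras in cases (2)--(4) have nonzero odd part, we also obtain a form of Kolesnikov's theorem \cite{Kol} that needs no hypothesis on $\fd$.

\begin{corollary} Over any cocommutative Hopf algebra $H$, a simple finite Jordan pseudoalgebra with zero odd part has the form $H\otimes_{\FF G}\fj$, where $\fj$ is a simple finite-dimensional Jordan algebra and $G\subset\Gamma$ is a finite subgroup acting on $\fj$ by automorphisms.
\end{corollary}

\begin{example} Let $\fd$ be abelian and $\Gamma=1$, which is the setting of conformal superalgebras in several variables. Condition (i) of Example~\ref{ex.1} becomes $r\wedge s=0$. So the transitive pairs are as follows:
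\begin{itemize}
\item $\dim\fa=1$, $r=0$ and $s\neq0$;
\item $\dim\fa=2$, $r\neq0$ and $s$ is arbitrary;
\item $\dim\fa$ is even and at least $4$, $r$ is nondegenerate and $s=0$.
\end{itemize}
For $\fd=\FF\d$ only the first possibility remains. After a linear change of the odd variables, $J_n(\FF\d,0,2\d)$ is the conformal superalgebra $J_n$ of \cite{KR}, and Theorem~\ref{main} becomes the theorem of Kac and Retakh.
\end{example}

\begin{thebibliography}{BDK}

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, {\em Theory of finite pseudoalgebras}, Adv. Math. {\bf 162} (2001), 1--140.

\bibitem[Bl]{Bl} R.~J.~Blattner, {\em Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. {\bf 144} (1969), 457--474.

\bibitem[BL]{BL} C.~Boyallian, J.~I.~Liberati, {\em Classification of simple differential Lie and Jordan (super)coalgebras of finite rank}, arXiv:2412.07943.

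\bibitem[CK]{CK} N.~Cantarini, V.~G.~Kac, {\em Classification of linearly compact simple Jordan and generalized Poisson superalgebras}, J. Algebra {\bf 313} (2007), 100--124.

\bibitem[Gu]{Gu} V.~Guillemin, {\em A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras}, J. Differential Geom. {\bf 2} (1968), 313--345.

\bibitem[KR]{KR} V.~G.~Kac, A.~Retakh, {\em Simple Jordan conformal superalgebras}, J. Algebra Appl. {\bf 7} (2008), 517--533; arXiv:0801.0755.

\bibitem[KM]{KM} D.~King, K.~McCrimmon, {\em The Kantor construction of Jordan superalgebras}, Comm. Algebra {\bf 20} (1992), 109--126.

\bibitem[Ko]{Kol} P.~Kolesnikov, {\em Simple finite Jordan pseudoalgebras}, SIGMA {\bf 5} (2009), 014.

\bibitem[Li]{Li} A.~Lichnerowicz, {\em Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees}, J. Math. Pures Appl. {\bf 57} (1978), 453--488.

\bibitem[Ro]{Ro} M.~Rothstein, {\em The structure of supersymplectic supermanifolds}, Lecture Notes in Phys. {\bf 375}, Springer, 1991, 331--343.

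\bibitem[Sw]{Sw} M.~E.~Sweedler, {\em Hopf algebras}, Benjamin, New York, 1969.

\bibitem[Ze]{Zel} E.~Zelmanov, {\em On the structure of conformal algebras}, Contemp. Math. {\bf 264} (2000), 139--153.

\end{thebibliography}

\end{document}
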